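\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb,algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\algnotext{EndFor}
\algnotext{EndIf}
\algnotext{EndWhile}
\algnotext{EndLoop}
\newcommand{\eps}{\varepsilon}

\title{Contiguous Cake Cutting:\\ Envy $2/11$ for All but One Agent and Tight Hardness Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We revisit the complexity of dividing a cake into contiguous pieces with small additive envy.
Goldberg, Hollender, and Suksompong achieved envy $1/3$ in polynomial time, and Barman and Kulkarni lowered this to $1/4+o(1)$.
We give a polynomial-time algorithm that achieves envy $2/11$ for all agents but one, or for all agents if one end piece may remain unallocated and is included in the envy comparisons.
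We then determine the exact range of $\eps$ for which three constrained versions of the problem are hard.
Deciding whether an $\eps$-envy-free allocation exists is NP-hard for every $\eps<1$ when the order of the agents is prescribed.
When only the leftmost agent or one cut is prescribed, it is NP-hard for every $\eps<1/2$, while for $\eps\geq 1/2$ a solution exists whenever there are at least three agents.
The previous hardness results covered $\eps\leq 0.01$.
\end{abstract}

\section{Introduction}

In \emph{cake cutting}, a heterogeneous divisible resource is shared among $n$ agents who may disagree about the worth of its parts.
Often each share has to be \emph{contiguous}, as with an uninterrupted time slot or a single plot of land.

The standard fairness requirement is \emph{envy-freeness}: nobody should prefer another share to her own.
A contiguous envy-free allocation always exists \citep{Stromquist80,Su99}, but for three or more agents no finite query protocol can find one \citep{Stromquist08}.
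One therefore allows each agent an envy of $\eps$ times her value for the whole cake, and asks how the complexity depends on $\eps$.

\citet{GHS20} proved two central results on this question.
Their Theorem~3.1 finds a contiguous $1/3$-envy-free allocation in polynomial time, and \citet{BK23} later reduced the constant to $1/4+o(1)$.
Their Theorem~4.1 shows that, for $\eps\leq 0.01$, it is NP-hard to decide whether a contiguous $\eps$-envy-free allocation exists once we prescribe the leftmost agent, the position of one cut, or the order of all agents.
How much lower can the envy be pushed in polynomial time?
And how much envy must be tolerated before the constrained problems become easy?
We make progress on the first question and settle the second.

\subsection{Our Contributions}

In Section~\ref{sec:alg} we give a polynomial-time algorithm that uses $O(n^2)$ queries to cut the cake into $n$ shares and a possibly empty leftover at one end.
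No agent values any of these $n+1$ intervals more than $2/11$ above her own share, or at more than twice her own share.
Equivalently, we can allocate the whole cake so that a prescribed agent receives the leftmost piece and everybody else has envy at most $2/11$.
We have \emph{not} been able to guarantee $2/11$ to all $n$ agents while allocating the whole cake.
If no agent may be exempted, our method gives $2/11$ to each agent whose valued region ends before that of some other agent begins, and $1/5$ to the rest.

In Section~\ref{sec:hard} we locate the threshold for each of the three constrained problems.
The results are as follows, and the hardness holds already for piecewise uniform valuations.

\begin{center}
\begin{tabular}{l|c|c|c}
Prescribed & Previously NP-hard & NP-hard & Always feasible ($n\geq 3$)\\ \hline
leftmost agent & $\eps\leq 0.01$ & $\eps<1/2$ & $\eps\geq 1/2$\\
one cut & $\eps\leq 0.01$ & $\eps<1/2$ & $\eps\geq 1/2$\\
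order of the agents & $\eps\leq 0.01$ & $\eps<1$ & $\eps=1$
\end{tabular}
\end{center}

The two parts complement each other.
For $2/11\leq\eps<1/2$, we can efficiently place a given agent leftmost and keep the envy of all the others below or at $\eps$, yet it is NP-hard to tell whether her envy can be bounded by $\eps$ as well.

\subsection{Further Related Work}

\citet{ABKR19} and \citet{BK23} computed contiguous allocations with multiplicative envy $2+o(1)$.
\citet{BN22} showed that $O(n/\eps)$ queries suffice for any $\eps>0$, with exponential computation.
\citet{KRS26} proved that the unconstrained problem is PPAD-complete for additive valuations and inverse-polynomial $\eps$.
Algorithms with polylogarithmic dependence on $1/\eps$ are known for four agents \citep{HR23} and for five \citep{MS26}.
\citet{SHA16} gave bounded protocols for envy-free contiguous division with free disposal.
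As in our algorithm, their agents successively subdivide the pieces that they like best.

\section{Preliminaries}

Write $[n]=\{1,\dots,n\}$.
The cake is $[0,1]$.
Each agent $i\in[n]$ has a non-negative density with total mass $1$, and $v_i(I)=v_i(a,b)$ denotes its integral over $I=[a,b]$.
A \emph{contiguous allocation} consists of cuts $0=x_0\leq x_1\leq\dots\leq x_n=1$ and a bijection between the agents and the \emph{pieces} $[x_{j-1},x_j]$.
The \emph{envy} of an agent is her largest value for a piece minus her value for her own piece.
The allocation is \emph{$\eps$-envy-free} if no agent has envy above $\eps$.

Our algorithms work in the \emph{Robertson--Webb model}.
An evaluate query returns $v_i(a,b)$, and a cut query returns the leftmost $b$ for which $v_i(a,b)$ has a specified value.
Our reductions use explicitly given \emph{piecewise uniform} valuations, in which each agent's density is a positive constant on finitely many intervals and zero elsewhere.

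\section{Approximation Algorithms}\label{sec:alg}

Algorithm~\ref{alg:main} takes a tolerance $\eps_i\in\{2/11,\,1/5\}$ for each agent.
It maintains a partition of the cake into pieces, some of which are held by agents.
A \emph{favorite} of an agent is a piece of maximum value to her in the current partition.

\begin{algorithm}
\caption{Moving Knife Followed by Insertion}\label{alg:main}
\begin{algorithmic}[1]
\State $\ell\gets 0$, $N\gets[n]$
\Loop \Comment{Phase 1}
\State for $i\in N$, set $t_i\gets 3\eps_i$ if $v_i(0,\ell)<1-5\eps_i$, and $t_i\gets 2\eps_i$ otherwise
\State $S\gets\{i\in N : v_i(\ell,1)\geq t_i\}$; leave the loop if $S=\emptyset$
\State for $i\in S$, find a point $r_i$ with $v_i(\ell,r_i)=t_i$
\State choose $j\in S$ with the smallest $r_j$ and give her $[\ell,r_j]$
\State $\ell\gets r_j$, $N\gets N\setminus\{j\}$
\EndLoop
\State add $[\ell,1]$ to the partition as a piece that nobody holds
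\For{$a\in N$} \Comment{Phase 2}
\State $i\gets a$, $P\gets$ a favorite of $i$
\While{$P$ is held by an agent $j$ for whom it is not a favorite}
\State take $P$ from $j$ and give it to $i$
\State $i\gets j$, $P\gets$ a favorite of $i$
\EndWhile
\If{nobody holds $P$}
\State give $P$ to $i$
\Else
\State the holder of $P$ cuts it into two parts of equal value to her \label{line:cut}
\State $i$ takes a part that she weakly prefers, and the holder keeps the other
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Phase~1 is a moving-knife procedure in the style of \citet{DS61} and of Algorithm~1 of \citet{GHS20}, but its thresholds depend on the position of the knife.
Phase~2 inserts the remaining agents by cut-and-choose.
Half of a favorite is good enough for an agent unless two different pieces are each worth more than $2\eps_i$ to her.
The thresholds ensure that this can happen only to an agent who holds a piece so valuable that she can afford to halve it anyway.
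It matters that the holder makes the cut, because she thereby eliminates one of her two large pieces.

\begin{theorem}\label{thm:main}
Let $\eps_i=2/11$ for all $i$.
For arbitrary valuations, Algorithm~\ref{alg:main} runs in polynomial time, makes $O(n^2)$ queries, and partitions the cake into intervals $A_1,\dots,A_n$ and a possibly empty suffix $A_0$ such that
\[
v_i(A_i)\geq v_i(A_j)-\frac{2}{11}
\quad\text{and}\quad
v_i(A_i)\geq\frac12\,v_i(A_j)
\qquad\text{for all } i\in[n] \text{ and } j\in\{0,1,\dots,n\}.
\]
\end{theorem}

The proof uses three notions, all relative to the current partition.
\begin{itemize}
\item Agent $i$ is \emph{content} with a piece $A$ if $v_i(A)\geq v_i(P)-\eps_i$ and $v_i(A)\geq v_i(P)/2$ for every piece $P$.
\item She is \emph{flexible} if every piece is worth at most $4\eps_i$ to her, and at most one piece is worth more than $2\eps_i$.
\item She is \emph{anchored} if she holds a favorite containing a marked point such that, after a cut at this point, she would be flexible and content with either part.
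\end{itemize}
A state is \emph{good} if every holder is content with her piece and every agent is flexible or anchored.

\begin{lemma}\label{lem:phase1}
Phase~1 ends in a good state, and all marks can be chosen to halve the holder's value for her piece.
\end{lemma}

\begin{proof}
Fix an agent $i$ and write $\eps=\eps_i$, so that $1\leq 11\eps/2$.
Call a piece \emph{large} if she values it above $2\eps$.
Each piece created while $i\in N$ is worth at most her threshold at that time.
If she is never served, this includes the final piece $[\ell,1]$.
Once a large piece has been created, we have $v_i(0,\ell)>2\eps>1-5\eps$, and her threshold stays at $2\eps$.
Hence these pieces are worth at most $3\eps$ each, and at most one is large.
In particular, she is flexible if she is never served.

Suppose that she is served at threshold $2\eps$.
The cake to the left of her piece is worth at least $1-5\eps$, so the cake to its right is worth at most $3\eps$ and contains at most one large piece.
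If there is a large piece on the left, then the cake on the right is worth less than $1-4\eps<2\eps$ and contains none.
Thus she is flexible.
She is also content, since her piece is worth $2\eps$ and no piece is worth more than $3\eps$.

Suppose instead that she is served at threshold $3\eps$.
The rest of the cake is worth $1-3\eps\leq 5\eps/2$, so she holds a favorite and is content.
Halving her piece yields two parts of value $3\eps/2$.
After this cut, no piece is worth more than $5\eps/2$ and at most one is large.
She would then be flexible and content with either part, so she is anchored.
\end{proof}

\begin{lemma}\label{lem:phase2}
Suppose that Phase~2 starts in a good state, and that in line~\ref{line:cut} a holder who is not flexible cuts at her mark.
Then Phase~2 runs in polynomial time, makes $O(n^2)$ queries, and gives every agent a piece with which she is content.
\end{lemma}

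\begin{proof}
A piece worth at most $4\eps_i$ cannot be divided into two parts that are both worth more than $2\eps_i$.
Hence flexibility survives any cut.
Being content and being anchored both survive a cut in another agent's piece.

We check that every step keeps the state good.
The agent $i$ who is looking for a piece holds nothing, so she is flexible.
If she takes an entire favorite, she is content.
An evicted agent did not hold a favorite, so she is flexible too.

Now suppose that $P$ is cut, and let $A$ be the part chosen by $i$.
Then $v_i(A)\geq v_i(P)/2$, and $i$ does not prefer the other part.
Any piece $Q\neq P$ of the old partition satisfies $v_i(Q)\leq v_i(P)$, and therefore $v_i(Q)\leq 2\eps_i$ by flexibility.
It follows that
\[
v_i(A)\geq v_i(Q)/2\geq v_i(Q)-\eps_i,
\]
so $i$ is content.
The piece $P$ is also a favorite of its holder.
If she is flexible, the same calculation applies to her.
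Otherwise she cuts at her mark, which makes her flexible and leaves her content.

During the while loop the partition does not change, so an agent who takes a piece in this loop is not evicted later in the same loop.
Each insertion thus involves at most $n$ evictions, and it increases the number of holders by one.
Only $O(n)$ pieces ever appear.
It suffices to have each of them evaluated once by each agent, and to make one cut query per insertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Phase~1 has at most $n+1$ rounds with $O(n)$ queries each.
By Lemmas~\ref{lem:phase1} and~\ref{lem:phase2}, every agent $i$ ends up content with a piece $A_i$.
The only piece that can remain without a holder is the suffix left by Phase~1.
Let $A_0$ be this suffix if nobody holds it, and let $A_0=[1,1]$ otherwise.
\end{proof}

\begin{corollary}\label{cor:allbutone}
With $O(n^2)$ queries and in polynomial time, one can compute a contiguous allocation in which a prescribed agent receives the leftmost piece and every other agent has envy at most $2/11$.
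\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the other $n-1$ agents on the reflected cake, and give $A_0$ to the prescribed agent.
The algorithm works with any valid answers to its cut queries, so each query on the reflected cake can be simulated by at most two ordinary queries.
\end{proof}

One would like to dispose of the leftover by attaching it to the adjacent piece.
This may create a second large piece for some agents, and they then need a higher tolerance.
Call agent $i$ \emph{early} if there are a point $y$ and an agent $z$ with $v_i(y,1)=v_z(0,y)=0$.

\begin{theorem}\label{thm:complete}
With $O(n^2)$ queries and in polynomial time, one can compute a contiguous allocation in which every early agent has envy at most $2/11$ and every other agent has envy at most $1/5$.
\end{theorem}

\begin{proof}
Let $y_i$ be the leftmost point with $v_i(0,y_i)=1$.
Agent $i$ is early exactly when $v_z(0,y_i)=0$ for some $z$, so $O(n^2)$ queries identify the early agents.
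Give them tolerance $2/11$, give the others tolerance $1/5$, and run Phase~1.
At least one agent is served.
Merge the leftover into the last piece that was handed out.
By Lemma~\ref{lem:phase2}, it remains to show that the resulting state is good.

Let $i$ be early, with $v_z(0,y_i)=0$.
As long as $\ell\leq y_i$, agent $z$ is unserved and values $[\ell,1]$ at $1$, so Phase~1 continues.
The leftover is therefore worthless to $i$, and the merge does not affect her.

Every other agent uses the threshold $2/5$ throughout.
If she was not served, she values the merged piece below $4/5$ and every other piece at most $2/5$, so she is flexible.
If she was served but not last, the merge takes place to the right of her piece, in a region worth at most $3/5$.
She thus remains flexible and content.
If she was served last, her piece is worth at least $2/5$ and every other piece at most $2/5$.
She is then content, and she is flexible unless her piece is worth more than $4/5$.
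In that case, mark the cut that the merge erased.
It divides her piece into two parts with values in $[2/5,3/5]$, one of them exactly $2/5$, so she is anchored.
\end{proof}

\section{Hardness for Cake-Cutting Variants}\label{sec:hard}

Fix a rational $\eps\in[0,1]$.
Each of the following problems asks whether a contiguous $\eps$-envy-free allocation exists under an additional constraint.
\begin{itemize}
\item \textsc{Leftmost}: agent $1$ must receive the leftmost piece.
\item \textsc{Fixed-Cut}: there must be a cut at a point given in the input.
\item \textsc{Fixed-Order}: agent $i$ must receive $[x_{i-1},x_i]$ for every $i\in[n]$.
\end{itemize}

\begin{theorem}\label{thm:hard}
The following statements hold.
\begin{enumerate}
\item[(a)] For $\eps\geq 1/2$, every instance of \textsc{Leftmost} or \textsc{Fixed-Cut} with $n\geq 3$ has a solution, and one can be found in polynomial time with $n$ queries.
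\item[(b)] For $\eps<1/2$, both \textsc{Leftmost} and \textsc{Fixed-Cut} are NP-hard.
\item[(c)] For $\eps<1$, \textsc{Fixed-Order} is NP-hard.
\end{enumerate}
Parts (b) and (c) hold even for piecewise uniform valuations.
\end{theorem}

Since every allocation is $1$-envy-free, all three ranges are optimal.

Both reductions start from \textsc{3-sat}.
In (b), the agent at the left end receives so little that she needs two cuts inside a block that she values.
The piece between these cuts must go to a second agent, who is then in the same position, and so on.
This chain is inspired by the Isolating Intervals of \citet{GHS20}.
There it serves to separate other gadgets, whereas here the choices made along the chain encode the assignment.
In (c), every agent would be satisfied by a single cut through a block of her own, but we are one cut short.
A counting argument shows that the shortage can be made up only through a satisfying assignment.

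In both constructions the cake is a long interval, and each agent has density $1$ on intervals of total length $1$.
Rescaling gives piecewise uniform valuations on $[0,1]$.

\subsection{Proof of Theorem~\ref{thm:hard}(a)}

Ask each agent $i$ for a \emph{median} $m_i$ with $v_i(0,m_i)=1/2$.
A piece that does not have $m_i$ in its interior is worth at most $1/2$ to her.
So her envy is at most $1/2$ if $m_i$ is a cut, or if she holds the piece with $m_i$ in its interior.

For \textsc{Leftmost}, let $j$ have the largest median among agents $2,\dots,n$, and cut at the medians of all agents other than $j$.
As $n\geq 3$, some cut lies at or to the left of $m_j$.
Hence, if some piece has $m_j$ in its interior, it is not the leftmost piece, and we give it to $j$.
Agent $1$ takes the leftmost piece.

For \textsc{Fixed-Cut}, let $j$ and $k$ be the first and last agents in an ordering by medians.
Cut at the prescribed point and at the other $n-2$ medians.
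Some cut lies in $[m_j,m_k]$, so no piece has both of these points in its interior.
Give each of $j$ and $k$ the piece with her median in its interior, if there is one.

In both cases the remaining pieces can be assigned arbitrarily. \qed

\subsection{Proof of Theorem~\ref{thm:hard}(b)}

\textbf{Graph.}
We first turn the formula into a path problem with forbidden pairs, a problem introduced by \citet{GMO76}.
Suppose that there are $k$ variables and $m$ clauses.
Create vertices $s=p_0,p_1,\dots,p_{k+m}=t$.
For every occurrence $o$ of a literal, create two vertices $o$ and $\bar o$, which form a \emph{forbidden pair}.
Join $p_{j-1}$ to $p_j$ by two directed paths, one for each truth value of the $j$th variable.
Each of them passes through the vertices $\bar o$ of all occurrences $o$ that its truth value makes false.
For each occurrence $o$ in the $i$th clause, add arcs from $p_{k+i-1}$ to $o$ and from $o$ to $p_{k+i}$.

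The formula is satisfiable if and only if some $s$--$t$ path contains no forbidden pair.
The graph is acyclic, the pairs are disjoint and avoid $s$ and $t$, and no arc joins the two vertices of a pair.

\medskip\noindent\textbf{Instance.}
Let $V$ be the number of vertices, and set
\[
\delta=\frac{1-2\eps}{V+3},\qquad \tau=\eps+\delta.
\]
There is one agent for each vertex, and there are further agents called \emph{walls}.
Every agent $a$ values an interval $M_a$, her \emph{main block}, and these blocks have disjoint interiors.
The valuations are as follows.
\begin{itemize}
\item The main block of a wall has length $1$, and $M_t$ has length $2\tau$.
\item For a vertex $a\neq t$, the block $M_a$ has length $2\tau+\delta$. Its \emph{center} $C_a$ is its middle subinterval of length $\tau$.
\item For every arc $(a,b)$, agent $b$ values the first $\delta/2$ and the last $\delta/2$ of $C_a$.
\item Agent $s$ values $[0,\delta]$.
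\end{itemize}
So far, each vertex has total value at most $2\tau+\delta+V\delta=1$.
Put her remaining value in at most $\lceil 1/\tau\rceil$ intervals of length at most $\tau$, called \emph{dumps}, which nobody else values.

A \emph{group} is either the main block of an unpaired vertex or the two main blocks of a forbidden pair placed side by side.
The cake consists of $[0,\delta]$, then the groups, and then the dumps, each of these being followed by the main block of a new wall.
For fixed $\eps$, the instance has polynomial size.
In \textsc{Leftmost} we take $s$ as agent $1$, and in \textsc{Fixed-Cut} we prescribe a cut at $\delta$.

We will use the following property of the construction.
\begin{quote}
$(*)$\quad If $I\subseteq M_a$ is an interval and $b\neq a$, then $v_b(I)\leq\delta$. Equality holds only if $(a,b)$ is an arc and $I\supseteq C_a$.
\end{quote}

\begin{claim}\label{clm:b-yes}
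If some $s$--$t$ path contains no forbidden pair, then there is an $\eps$-envy-free allocation in which $s$ receives $[0,\delta]$ as the leftmost piece.
\end{claim}

\begin{proof}
Give $[0,\delta]$ to $s$, and give $C_a$ to $b$ for every arc $(a,b)$ of the path.
Give every wall, and every vertex off the path, her main block.
Attach each dump to the wall that follows it.

What remains are the two halves of $M_t$ and, for every other vertex $a$ on the path, the two parts of $M_a\setminus C_a$.
Call these intervals \emph{flanks}.
Their lengths are $\tau$ and $(\tau+\delta)/2\leq\tau$, respectively.
On its outer side, each flank touches the main block of a wall or of a vertex off the path.
Attach it to that block.

Every wall now has value $1$.
A vertex $b$ has value at least $\delta$, so it suffices to check that she values each other piece at most $\tau$.
This is clear for $[0,\delta]$ and for the centers.
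The piece of a wall contains at most one flank or dump of $b$, and nothing else that $b$ values.
The piece of a vertex $a\neq b$ off the path consists of $M_a$ and possibly one flank of the vertex paired with $a$.
If that vertex is $b$, then $(a,b)$ is not an arc and $b$ values only the flank.
Otherwise $b$ values the piece at most $\delta$.
\end{proof}

For the converse, fix any $\eps$-envy-free allocation.
Call an agent \emph{poor} if she values her piece below $\delta$.
An \emph{inner piece} of $a$ is a piece of positive length contained in the interior of $M_a$.
The next argument adapts Claim~1 of \citet{GHS20}.

\begin{claim}\label{clm:poor}
Every poor agent holds an inner piece of a poor agent.
\end{claim}

\begin{proof}
A poor agent $a$ values every piece below $\tau$.
Since $M_a$ has length at least $2\tau$, at least three pieces overlap it in positive length.
Hence $a$ has an inner piece, whose length is below $\tau$.
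Choose one, and let $\phi(a)$ be its holder.
Either $\phi(a)=a$, or $\phi(a)$ is poor by $(*)$.
Distinct agents have distinct inner pieces, so $\phi$ maps the finite set of poor agents injectively into itself.
It is therefore onto.
\end{proof}

\begin{claim}\label{clm:b-no}
If $s$ holds the leftmost piece, or if there is a cut at $\delta$, then some $s$--$t$ path contains no forbidden pair.
\end{claim}

\begin{proof}
If $s$ holds the leftmost piece, it cannot contain the whole block of the first wall, who would have envy $1$.
If there is a cut at $\delta$, the leftmost piece lies in $[0,\delta]$.
In either case its holder values it at most $\delta$, and at $0$ unless she is $s$.
The leftmost piece is not an inner piece, so by Claim~\ref{clm:poor} its holder is not poor.
Thus $s$ holds it and values it at exactly $\delta$.

Now let $a\neq t$ be a vertex who has value exactly $\delta$ and does not hold an inner piece of her own, as is the case for $s$.
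She values every piece at most $\tau$, while $M_a$ is longer than $2\tau$.
So she has an inner piece $I$ of length at most $\tau$, held by some $b\neq a$.
Since $a$ is not poor, Claim~\ref{clm:poor} shows that $b$ is not poor.
By $(*)$, the pair $(a,b)$ is an arc, $I=C_a$, and $b$ has value exactly $\delta$.
Unless $b=t$, we can repeat the argument with $b$.
As the graph is acyclic, we obtain an $s$--$t$ path on which each vertex after $s$ holds the center of her predecessor.

Suppose that this path contains a forbidden pair $\{a,b\}$.
Then $C_a$ and $C_b$ are both pieces.
The stretch between them lies in $M_a\cup M_b$ and is valued only by $a$ and $b$, whose pieces are elsewhere.
The holder of any piece of positive length in this stretch is therefore poor.
This contradicts Claim~\ref{clm:poor}, because neither $a$ nor $b$ is poor.
\end{proof}

Claims~\ref{clm:b-yes} and~\ref{clm:b-no} establish part (b). \qed

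\subsection{Proof of Theorem~\ref{thm:hard}(c)}

The case $\eps=0$ is contained in Theorem~4.1 of \citet{GHS20}, so let $0<\eps<1$.
Consider a formula with $m$ clauses of three literals each, and set
\begin{gather*}
\gamma=\min\Big\{\frac{\eps}{7},\frac{1-\eps}{3}\Big\},\qquad L=3m,\qquad R=2L+3,\qquad c=(m+1)R,\\
T=L+c,\qquad n=\Big\lceil\frac{T+3+2/\gamma}{\gamma}\Big\rceil.
\end{gather*}

\noindent\textbf{Agents.}
The $n$ agents are numbered in the following order, which is the prescribed one.
\begin{enumerate}
\item First come $L$ \emph{literal agents}, one for each occurrence of a literal. They are grouped by variable, and for each variable the positive occurrences precede the negative ones.
\item Next come teams $G_0,\dots,G_m$ of $R$ \emph{checkpoints} each, with one \emph{spacer} between consecutive teams.
\item All remaining agents are \emph{fillers}.
\end{enumerate}
Every agent values a private \emph{main block} of length $\eps+\gamma$.
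Each of the $T$ literal agents and checkpoints also values a private \emph{token} of length $2\gamma$.

\medskip\noindent\textbf{Instance.}
From left to right, the cake contains the following.
\begin{enumerate}
\item The main blocks of the checkpoints, in the reverse of the prescribed order.
\item The tokens of the literal agents. These follow the prescribed order, except that for each variable the negative occurrences now precede the positive ones.
\item The tokens of the checkpoints, in the prescribed order. Between consecutive tokens of the same team lies the main block of one filler. Between the last token of $G_{k-1}$ and the first token of $G_k$ lie the main blocks of the three literal agents of clause $k$.
\item The main blocks of the remaining fillers, and finally those of the spacers.
\end{enumerate}
There are enough fillers because $n\geq 7T$.
Directly after every main block, insert an interval of length $1/n$, called a \emph{dump}.
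Each agent values an equally long part of every dump, chosen to bring her total value to $1$.

The \emph{rank} of an agent is the position of her main block among all main blocks, counted from the left.
We adjust the layout so that \emph{no agent $i$ has rank $i$}.
This already holds for the literal agents, whose ranks exceed $c$, and for the spacers, whose ranks exceed $n-m$.
While some filler violates it, exchange her block with that of another filler, which creates no new violation.
At most one checkpoint violates it, and if one does, we exchange her block with that of a neighboring checkpoint.
Afterwards, no three checkpoints have their main blocks in the prescribed order.

For an agent $i$ with a token, let $b_i$ be the number of main blocks to the left of this token.
A literal agent has $b_i=c$ and $i\leq L$, and the first checkpoint has $b_i=c$ and $i=L+1$.
The difference $b_i-i$ is constant within a team.
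From the end of one team to the start of the next, $b_i$ grows by $3$ and $i$ grows by $2$.
Hence
\begin{equation}\label{eq:offset}
b_i-i\geq c-L \ \text{ for a literal agent } i,\qquad b_i-i=c-L-1+k \ \text{ for } i\in G_k.
\end{equation}
Moreover, a piece containing exactly $q$ whole main blocks overlaps at most $q+1$ dumps.
It therefore gives any agent value at most $(q+1)/n$ from the dumps.

\begin{claim}\label{clm:c-yes}
If the formula is satisfiable, then there is an $\eps$-envy-free allocation in the prescribed order.
\end{claim}

\begin{proof}
Select all checkpoints and, from each clause, one literal agent whose literal is true.
The tokens of the selected agents appear in the prescribed order.
We place the cuts so that every selected agent receives her token and the main block of every other agent is bisected.

To the left of the first checkpoint's token, no block has to be bisected.
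There we end the piece of each selected literal agent at the right end of her token, and give the other literal agents empty pieces.
Between consecutive tokens of a team, the one available cut bisects the filler's block.
Between consecutive teams, the two available cuts bisect the blocks of the two unselected literal agents.
If $i$ is the last checkpoint, then $n-i$ cuts remain for the last $n-b_i$ blocks.
These suffice by \eqref{eq:offset}, and any surplus cuts go to the right end of the cake.

No piece contains more than $T$ whole main blocks, so the dumps contribute at most $(T+1)/n<\gamma$ to any piece.
A selected agent receives at least $2\gamma$ and values every other piece at most $\eps+2\gamma$.
An unselected agent values every piece at most $(\eps+\gamma)/2+2\gamma+\gamma\leq\eps$.
\end{proof}

For the converse, fix an $\eps$-envy-free allocation in the prescribed order.
An agent is \emph{exposed} if her main block lies within a single piece, and \emph{at home} if that piece is hers.
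She \emph{uses her token} if her piece overlaps it in positive length.
Note that an exposed agent must value her own piece at least $\gamma$.

\begin{claim}\label{clm:exposed}
Every exposed agent is at home or uses her token.
\end{claim}

\begin{proof}
Call a piece \emph{long} if it contains at least $\gamma n-1$ whole main blocks.
An exposed agent who neither is at home nor uses a token draws value at least $\gamma$ from the dumps, so her piece is long.
It thus suffices to show that no piece is long.

There are at most $n/(\gamma n-1)\leq 2/\gamma$ long pieces.
On the other hand, a long piece contains the main blocks of at least $T+2+2/\gamma$ agents, all of them exposed.
At most one of these agents is at home, and at most $T$ have tokens.
So more than $2/\gamma$ of them would hold long pieces, which is impossible.
\end{proof}

\begin{claim}\label{clm:sometoken}
Some agent uses her token.
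\end{claim}

\begin{proof}
With $n$ main blocks and only $n-1$ cuts, at least one agent is exposed.
Suppose that nobody uses a token.
By Claim~\ref{clm:exposed}, the exposed agents $i_1<\dots<i_p$ are all at home, so their ranks satisfy $r_1<\dots<r_p$.
Every other main block has a cut in its interior.
Counting the cuts before, between, and after the exposed blocks gives
\[
r_1-1\leq i_1-1,\qquad r_{h+1}-r_h-1\leq i_{h+1}-i_h\quad(h<p),\qquad n-r_p\leq n-i_p.
\]
The integer sequence $r_h-i_h$ therefore starts at or below $0$, ends at or above $0$, and never increases by more than $1$.
So $r_h=i_h$ for some $h$, which the layout excludes.
\end{proof}

\begin{claim}\label{clm:teams}
In every team, some checkpoint uses her token.
\end{claim}

\begin{proof}
By Claim~\ref{clm:sometoken}, some agent $i$ uses her token.
Only the cuts $x_1,\dots,x_{i-1}$ can lie inside the $b_i$ main blocks to the left of this token.
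By \eqref{eq:offset}, at least $b_i-i+1\geq c-L$ of these blocks belong to exposed agents.

None of these agents is a spacer, since the blocks of the spacers come last.
None is a filler, since a filler has no token and comes after $i$ in the order, so she cannot be at home in one of these blocks.
At most $L$ are literal agents.
At most two are checkpoints at home, because the blocks of agents at home appear in the prescribed order.
By Claim~\ref{clm:exposed}, at least $c-2L-2=c-R+1$ checkpoints use their tokens.
Fewer than $R$ checkpoints fail to do so, and the claim follows.
\end{proof}

We can now read off a satisfying assignment.
For $k\in[m]$, Claim~\ref{clm:teams} provides checkpoints $i\in G_{k-1}$ and $j\in G_k$ who use their tokens.
By \eqref{eq:offset}, there are $b_j-b_i=j-i+1$ main blocks between these two tokens.
Only the $j-i$ cuts $x_i,\dots,x_{j-1}$ can lie inside these blocks, so one of the blocks belongs to an exposed agent.
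She is either a filler or a literal agent of clause $k$.
In both cases her number lies outside $[i,j]$, so she is not at home.
By Claim~\ref{clm:exposed} she uses her token, and is therefore a literal agent of clause $k$.

Agents for opposite literals cannot both use their tokens, because their tokens appear in the reverse of the prescribed order.
We may thus set to true every literal whose agent uses her token, and this satisfies all clauses.
Together with Claim~\ref{clm:c-yes}, this proves part (c). \qed

\section{Conclusion}

We have found the exact thresholds at which contiguous cake cutting with a prescribed leftmost agent, cut, or order stops being NP-hard.
Our yes-instances are only required to admit $\eps$-envy-free allocations.
It would be interesting to know the best envy achievable in polynomial time under the promise that an exactly envy-free allocation meets the constraint.

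On the algorithmic side, the main question left open is whether the exception in Corollary~\ref{cor:allbutone} can be removed, that is, whether a contiguous $2/11$-envy-free allocation can always be computed in polynomial time.
By Theorem~\ref{thm:main}, any hardness proof at this level of envy would have to break down once a single additional cut is allowed.

\end{document}
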